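\documentclass[a4paper]{amsart}
\usepackage[textwidth=15cm,top=3cm,bottom=3cm,hcentering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\BV}{\mathrm{BV}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\del}{\partial}
\newcommand{\delb}{{\bar\partial}}

\title{Hermitian homotopy BV-algebras from Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cirici and Wilson that the forms on an
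almost Hermitian manifold carry an explicit commutative $\BV_\infty$-algebra
structure with the degeneration property. The generalized K\"ahler identities,
on which the original argument rests, are obtained along the way. The proof
consists of one formula in the exterior algebra, checked in real dimension two,
and one integration by parts. The Dolbeault, almost symplectic and polarized
versions are read off from the result.
\end{abstract}

\maketitle

\section{Introduction}

Batalin--Vilkovisky algebras entered the study of differential forms with
Koszul \cite{Koszul}, who attached one to every Poisson manifold. Dotsenko,
Shadrin and Vallette \cite{DSV} saw that Koszul's operator arises by conjugating
the exterior differential with the exponential of a contraction. This forces a
spectral sequence to degenerate, and puts a homotopy hypercommutative structure
on cohomology.

Cirici and Wilson \cite{CW} carried the construction over to almost Hermitian
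manifolds. Let $\omega$ be the fundamental form, $\La$ the adjoint of wedging
with $\omega$, and $T=[\La,d\omega]$ the torsion operator, and write
$P_c=J^{-1}PJ$. Their main theorem says that
\begin{equation}\label{intro}
e^{\La\xi}\,d\,e^{-\La\xi}=d-(d_c^*+T_c^*)\,\xi+d\omega_c^*\,\xi^2,
\end{equation}
and that the coefficients make the de Rham algebra a commutative
$\BV_\infty$-algebra. For Hermitian manifolds they prove a Dolbeault version as
well.

The $\BV_\infty$-axioms are formal, and the substance of the theorem is
\eqref{intro}. In \cite{CW} the linear term is quoted from the literature, and
the higher terms are deduced from it by $\mathfrak{sl}_2$-commutator
calculations. The quoted identity, $[\La,d]=-(d_c^*+T_c^*)$, extends the
K\"ahler identity \cite{Weil}. Demailly \cite{De} proved it for Hermitian
manifolds by a computation in adapted coordinates. Without integrability it is
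due to Tomassini and Wang \cite{TW}, who work with primitive decompositions
(compare \cite{Wang,CWid}), and to Fernandez and Hosmer \cite{FH}, who work in
the Clifford bundle.

Here we find all the coefficients of \eqref{intro} at once. Denoting by
$\alpha^t$ the reversal of a form, we check that
\[
[\alpha^t\wedge e^\omega\wedge\beta]_{2n}
=\langle e^{-\La}\alpha,\,Je^{\La}\beta\rangle\,\frac{\omega^n}{n!}.
\]
The left side can be integrated by parts, and the right side turns the outcome
into a statement about adjoints:
\[
e^{\La}\,d\,e^{-\La}=\big(e^{-\La}(d\omega-d)\,e^{\La}\big)_c^*.
\]
The components of negative degree of this equation are the theorem. No
K\"ahler-type identity is assumed, and we need no primitive forms,
$\mathfrak{sl}_2$-relations, Hodge star, connection or special coordinates.

The ingredients have precedents. The pointwise formula is a bilinear version of
Weil's formula for the Hodge star. That formula can be expressed through the
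Weyl element $e^Le^{-\La}e^L$, where $L=\omega\wedge-$; see Hecht's argument in
\cite{Wells}, and Schnell's notes \cite{Schnell}, where this leads to the
identities for K\"ahler manifolds. The reduction to planes is also a familiar
device \cite{Huy,Anthes}. The top-degree part of $\alpha^t\wedge\beta$ is the
Mukai pairing, which Gualtieri \cite{Gua} integrated by parts to get the
identities of generalized K\"ahler geometry, and Cavalcanti \cite{Cav} used
$e^{i\omega}e^{\La/2i}$ to relate $d$ to its symplectic adjoint when
$d\omega=0$. Our contribution is to keep the exponentials unexpanded for a
non-closed $\omega$. The torsion then enters only through
$de^\omega=d\omega\wedge e^\omega$, and nothing is left to compute.

\medskip

Section \ref{prel} fixes the definitions and proves the pointwise formula. The
main theorem is proved in Section \ref{secAH}. Its other versions are deduced in
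Section \ref{secVar}, and Section \ref{secEx} illustrates the signs on a
nilmanifold.

\section{Algebraic preliminaries}\label{prel}

\subsection{Commutative $\BV_\infty$-algebras}
We work over $\mathbb{R}$ or $\CC$, and all commutators are graded. On a unital
graded commutative algebra $A$, the operators of \emph{order} $\leq 0$ are the
multiplications, and $P$ has order $\leq r$ if its commutator with each
multiplication has order $\leq r-1$. Derivations have order $\leq1$. If $P$ and
$Q$ have orders $\leq r$ and $\leq s$, then induction with the Leibniz and Jacobi
rules shows that $PQ$ has order $\leq r+s$ and $[P,Q]$ has order $\leq r+s-1$.

\begin{defn}
A \emph{commutative $\BV_\infty$-algebra} consists of a commutative dg-algebra
$(A,\wedge,d)$ and operators $\Delta_k$, for $k\geq1$, of degree $1-2k$ and
order $\leq k+1$, such that $\mathbb{D}=d+\sum_{k\geq 1}\Delta_k\xi^k$ squares to
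zero. It has the \emph{degeneration property} if
$\mathbb{D}=e^{\varphi}de^{-\varphi}$ for some
$\varphi\in\xi\End(A)[[\xi]]$.
\end{defn}

The following observation is from \cite{CW}, where it is modelled on \cite{DSV}.
We include its proof.

\begin{prop}\label{formal}
Let $\La$ be an operator of degree $-2$ and order $\leq2$ on a commutative
dg-algebra $(A,\wedge,d)$. The coefficients
$\Delta_k=\frac1{k!}\ad_\La^k(d)$ of $\mathbb{D}=e^{\La\xi}de^{-\La\xi}$ define a
commutative $\BV_\infty$-algebra with the degeneration property.
\end{prop}

\begin{proof}
Being conjugate to $d$, the series $\mathbb{D}$ squares to zero, and we may take
$\varphi=\La\xi$. The derivation $d$ has degree $1$ and order $\leq1$. Each
application of $\ad_\La$ lowers the degree by two and raises the order by at most
one.
\end{proof}

\subsection{A formula in the exterior algebra}\label{linear}
Let $V$ be the cotangent space at a point of an almost Hermitian manifold of
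dimension $2n$, with $\omega(X,Y)=g(JX,Y)$. We let $J$ act on $\bigwedge V$ by
pullback. It is then an orthogonal algebra automorphism, equal to $i^{p-q}$ in
bidegree $(p,q)$. Choose an orthonormal tangent basis $X_j$, $Y_j=JX_j$, with
dual basis $x_j,y_j$. Then $Jx_j=-y_j$, $Jy_j=x_j$ and
\[
\omega=\sum_j\omega_j,\quad \omega_j=x_j\wedge y_j,\qquad
\La=\sum_j\La_j,\quad\La_j=\iota_{Y_j}\iota_{X_j}.
\]
In particular $\La$ has order $\leq 2$. The volume form is
$\Omega=\omega^n/n!=\omega_1\wedge\cdots\wedge\omega_n$.

We write $[\alpha]_k$ for the part of $\alpha$ of degree $k$, and declare forms
of different degrees to be orthogonal. The \emph{reversal}
$\alpha\mapsto\alpha^t$ is the anti-automorphism of $\bigwedge V$ fixing $V$, so
that $\alpha^t=(-1)^{k(k-1)/2}\alpha$ in degree $k$.

\begin{lemm}\label{key}
For all $\alpha,\beta\in\bigwedge V$,
\[
[\alpha^t\wedge e^\omega\wedge\beta]_{2n}
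=\langle e^{-\La}\alpha,\,Je^{\La}\beta\rangle\,\Omega.
\]
\end{lemm}

\begin{proof}
Suppose first that $n=1$. Both sides vanish on forms of opposite parities. On
$1$-forms the claim is $\alpha\wedge\beta=\langle\alpha,J\beta\rangle\,\omega$,
which is clear on the basis $x_1,y_1$. For $\alpha=a+b\omega$ and
$\beta=a'+b'\omega$ it reads
\[
aa'+ab'-ba'=(a-b)(a'+b')+bb'.
\]

For general $n$ we may take $\alpha=\alpha_1\cdots\alpha_n$ and
$\beta=\beta_1\cdots\beta_n$, with $\alpha_j,\beta_j$ in the subalgebra generated
by $x_j,y_j$. It suffices to see that each side is the product of the
corresponding expressions for the $n$ planes. On the right this holds because the
even operator $\La_j$ acts on the $j$th factor alone, while $J$ and the inner
product are multiplicative. On the left we have
\[
\alpha^te^\omega\beta=\alpha_n^t\cdots\alpha_2^t\,
\big(\alpha_1^te^{\omega_1}\beta_1\big)\,
e^{\omega_2}\beta_2\cdots e^{\omega_n}\beta_n .
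\]
Only the part $[\alpha_1^te^{\omega_1}\beta_1]_2$ of the middle factor contributes
to the top degree, since no other factor involves $x_1$ or $y_1$. This part is
central, so we may pull it out and repeat.
\end{proof}

\section{Almost Hermitian manifolds}\label{secAH}

Let $(M,J,g)$ be an almost Hermitian manifold of dimension $2n$, compact or not,
and let $\Aa$ be its real de Rham algebra. A form is identified with the operator
of left multiplication by it, and $T:=[\La,d\omega]$. For a differential
operator $P$, the formal adjoint $P^*$ is taken with respect to
$(\alpha,\beta)=\int_M\langle\alpha,\beta\rangle\,\Omega$ on compactly supported
forms. We set $P_c:=J^{-1}PJ$. Since $J$ is orthogonal,
$P_c^*:=(P_c)^*=J^{-1}P^*J$.

\begin{theo}\label{main}
On every almost Hermitian manifold,
\[
e^{\La\xi}\,d\,e^{-\La\xi}=d-(d_c^*+T_c^*)\,\xi+d\omega_c^*\,\xi^2,
\]
and $\big(\Aa,\wedge,d,\ \Delta_1=-(d_c^*+T_c^*),\ \Delta_2=d\omega_c^*\big)$ is
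a commutative $\BV_\infty$-algebra with the degeneration property.
\end{theo}

\begin{proof}
Let $\alpha,\beta$ be compactly supported forms, with $\alpha$ of degree $k$. We
have $d(\alpha^t)=(-1)^k(d\alpha)^t$ and
$\alpha^t\wedge d\omega=-(d\omega\wedge\alpha)^t$, so the Leibniz rule gives
\[
(-1)^k\,d(\alpha^t\wedge e^\omega\wedge\beta)
=\alpha^t\wedge e^\omega\wedge d\beta
-\big((d\omega-d)\alpha\big)^t\wedge e^\omega\wedge\beta .
\]
Integrate the top-degree part. By Stokes' theorem and Lemma \ref{key},
\[
\big(e^{-\La}\alpha,\ Je^{\La}d\beta\big)
=\big(e^{-\La}(d\omega-d)\alpha,\ Je^{\La}\beta\big).
\]
By linearity this holds for inhomogeneous $\alpha$ too. Replacing $\alpha$ by
$e^\La\alpha$ and $\beta$ by $e^{-\La}\beta$, we obtain
\begin{equation}\label{master}
e^{\La}\,d\,e^{-\La}=\big(e^{-\La}(d\omega-d)\,e^{\La}\big)_c^* .
\end{equation}
The left side is $\sum_{j\geq0}\Delta_j$, where
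$\Delta_j=\frac1{j!}\ad_\La^j(d)$ has degree $1-2j$. On the right,
\[
e^{-\La}(d\omega-d)\,e^{\La}
=\underbrace{d\omega}_{\text{degree }3}
-\underbrace{(d+T)}_{\text{degree }1}
+\ \text{terms of negative degree},
\]
and $P\mapsto P_c^*$ changes the sign of the degree. The components of
\eqref{master} of degrees $-1$, $-3$ and $\leq-5$ are therefore
\[
\Delta_1=-(d_c^*+T_c^*),\qquad\Delta_2=d\omega_c^*,\qquad
\Delta_j=0\ \text{ for }j\geq3 .
\]
This is the stated formula, and Proposition \ref{formal} gives the rest.
\end{proof}

\section{Hermitian and almost symplectic manifolds}\label{secVar}

Theorem \ref{main} contains the real Hermitian theorem of \cite{CW} as a special
case. We now deduce the remaining versions.

\subsection{Hermitian manifolds}
Assume that $J$ is integrable, so that $d=\del+\delb$ on
$\Aa_\CC=\Aa\otimes\CC$. Put $\la=\del\omega$ and $\tau=[\La,\la]$. Adjoints now
refer to the Hermitian inner product.

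\begin{theo}\label{dolb}
On every Hermitian manifold,
\[
e^{\La\xi}\,\delb\,e^{-\La\xi}=\delb-i(\del^*+\tau^*)\,\xi+i\la^*\xi^2,
\]
and $\big(\Aa_\CC,\wedge,\delb,\ \Delta_1=-i(\del^*+\tau^*),\
\Delta_2=i\la^*\big)$ is a commutative $\BV_\infty$-algebra with the degeneration
property.
\end{theo}

\begin{proof}
As $\La$ has bidegree $(-1,-1)$, the operator $\ad_\La^k(\delb)$ is the component
of $\ad_\La^k(d)$ of bidegree $(-k,1-k)$. If $P$ has bidegree $(r,s)$, then
$P_c^*=i^{r-s}P^*$ has bidegree $(-r,-s)$. The $(1,0)$-component of $d+T$ is
$\del+\tau$ and the $(2,1)$-component of $d\omega$ is $\la$, and $r-s=1$ for
both. So the formula is a component of the one in Theorem \ref{main}. Now apply
Proposition \ref{formal} to $(\Aa_\CC,\wedge,\delb)$.
\end{proof}

The passage to cohomology uses a general result, which we quote and do not
simplify. \emph{If a commutative $\BV_\infty$-algebra $A$ has the degeneration
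property, then homotopy transfer along any deformation retract of $(A,d)$ onto
$H(A)$ makes $H(A)$ a homotopy hypercommutative algebra extending the induced
product.} This is \cite[Theorem 2.1]{DSV}, with the remark following it,
combined with \cite[Proposition 10]{DSV2}. The structure is the transferred
homotopy $\BV$-structure of \cite[Theorem 6.2]{DCV}, and so it retains the
homotopy type of $A$.

\begin{cor}
The de Rham cohomology of a compact almost Hermitian manifold, and the Dolbeault
cohomology of a compact Hermitian manifold, are canonically homotopy
hypercommutative algebras extending the wedge product.
\end{cor}

\begin{proof}
Let $\delta$ be $d$ or $\delb$, with Green operator $G$. As in \cite{CW}, the
metric singles out a deformation retract, given by harmonic representatives,
harmonic projection and the homotopy $-\delta^*G$. Apply the quoted result to
Theorems \ref{main} and \ref{dolb}.
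\end{proof}

\subsection{Almost symplectic manifolds}
Let $\omega$ be a non-degenerate $2$-form on $M$. The inverse of its matrix
defines a pairing on $1$-forms, which extends by determinants to a pairing
$\langle-,-\rangle_\omega$ on all forms. Define $P^\omega$ by
$\int\langle P\alpha,\beta\rangle_\omega\,\Omega
=\int\langle\alpha,P^\omega\beta\rangle_\omega\,\Omega$ for compactly supported
forms. Let $\La=L^\omega$, where $L=\omega\wedge-$, and $T=[\La,d\omega]$.

\begin{theo}\label{sympl}
On every almost symplectic manifold,
\[
e^{\La\xi}\,d\,e^{-\La\xi}=d+(d+T)^\omega\,\xi-(d\omega)^\omega\,\xi^2,
\]
and the coefficients make $\Aa$ a commutative $\BV_\infty$-algebra with the
degeneration property. It agrees with that of Theorem \ref{main} for every
compatible $J$.
\end{theo}

\begin{proof}
Choose a compatible $J$. The basis of \S\ref{linear} shows that
$\langle\alpha,\beta\rangle_\omega=\langle J\alpha,\beta\rangle$. Since
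$J^2=(-1)^k$ in degree $k$, it follows that
$P^\omega=(JPJ^{-1})^*=(-1)^{|P|}P_c^*$. As $J\omega=\omega$, we get
$L^\omega=L^*$, and the statement becomes Theorem \ref{main}.
\end{proof}

When $d\omega=0$ only $\Delta_1=[\La,d]=d^\omega$ survives, and we recover
Koszul's $\BV$-algebra.

\subsection{Real polarizations}
Suppose moreover that $TM=\Ll\oplus\Ll'$, with both summands Lagrangian and $\Ll$
integrable. Bigrade forms by
$\Aa^{p,q}=\Gamma(\bigwedge^p\Ll'^*\otimes\bigwedge^q\Ll^*)$, and let $\delb$ be
the $(0,1)$-component of $d$. Integrability says that $d$ has no
$(-1,2)$-component, so $\delb$ is a derivation of square zero.

\begin{theo}
In this situation,
\[
e^{\La\xi}\,\delb\,e^{-\La\xi}
=\delb+\big(\delb+[\La,\delb\omega]\big)^\omega\,\xi-(\delb\omega)^\omega\,\xi^2,
\]
and the coefficients make $(\Aa,\wedge,\delb)$ a commutative $\BV_\infty$-algebra
with the degeneration property. For $d\omega=0$ it is a differential graded
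$\BV$-algebra.
\end{theo}

\begin{proof}
The form $\omega$ has bidegree $(1,1)$, and $\langle-,-\rangle_\omega$ pairs
$\Aa^{p,q}$ only with $\Aa^{q,p}$. Hence $P\mapsto P^\omega$ sends bidegree
$(r,s)$ to $(-s,-r)$. Take the component of bidegree $(-k,1-k)$ in the
coefficient of $\xi^k$ in Theorem \ref{sympl}, and apply Proposition
\ref{formal}.
\end{proof}

In \cite{CW} the components of symplectic adjoints are labelled by their own
bidegree, so that our $\delb^{\,\omega}$ is written $\del^\omega$ there.

\section{An example}\label{secEx}

The Kodaira--Thurston manifold has an invariant coframe $x,y,z,u$, with $dz=xy$
and $x,y,u$ closed. Declare it orthonormal and set $Jx=-y$, $Jz=-u$. Then
$\omega=xy+zu$ and $d\omega=xyu$. Computing directly with commutators,
\[
[\La,d]\,z=\La(xy)=1,\qquad
\tfrac12[\La,[\La,d]]\,(xyz)=-\La d\La(xyz)=-1 .
\]
On the other hand $d^*u=0$, and $T(1)=\La(xyu)=u$ gives $T^*u=1$. Hence
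\[
-(d_c^*+T_c^*)\,z=(d^*+T^*)\,u=1,\qquad
d\omega_c^*(xyz)=\langle J(xyz),xyu\rangle=-1,
\]
as Theorem \ref{main} predicts. Both values come entirely from the torsion.

\end{document}
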